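\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{All local Hamiltonian deformations of the Rule54 circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A superintegrable circuit has exponentially many local charges, and these can be used to deform its time evolution. For the Rule54 circuit Gombor and Pozsgay found a one-parameter family of integrable deformations of this kind. We determine all Hamiltonian deformations of finite range. An explicit bijection of basis states uncouples the model into two spin-1/2 chains, and we prove that the local charges are exactly the pairs of translation invariant, number conserving local operators on these chains. Every integrable chain with these symmetries therefore deforms the Rule54 model, and there are integrable families with arbitrarily many parameters. We obtain the exact number of charges of each range $r\ge4$; its growth rate is the golden ratio. In even volumes the deformations reduce to two twisted chains. In odd volumes we construct the similarity transformation to the XXZ chain that Gombor and Pozsgay asked for, and confirm that it is independent of the anisotropy.
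\end{abstract}

\section{Introduction}

The local charges of an ordinary integrable spin chain commute with each other, and their number grows linearly with the range. A superintegrable model has exponentially many local charges, which need not commute. For such a model the natural object is the Lie algebra of all local charges. Each integrable structure compatible with the dynamics gives a commutative subalgebra of it.

The best studied interacting example is the Rule54 cellular automaton \cite{rule54,review}. It describes left and right moving solitons that delay each other when they collide. The arrangement of the solitons of either kind is preserved in time, which leads to large degeneracies \cite{sarang}. A search for diagonal charges is reported in \cite[Sec.~3.3]{review}, where their number was found to grow like a Fibonacci sequence.

Much less is known about the off-diagonal charges. Friedman, Gopalakrishnan and Vasseur found a six-site Hamiltonian that commutes with the circuit, and solved it by Bethe Ansatz \cite{FGV}. Gombor and Pozsgay extended it to a family $H(\Delta)$ of Yang-Baxter integrable Hamiltonians, which commute with the circuit but not with each other \cite{GP}. They left open how to construct such deformations in general, and suggested that the two kinds of solitons might be uncoupled by a non-local transformation. They also inferred from the Bethe equations that in odd volumes $H(\Delta)$ has the spectrum of the XXZ chain, and asked for the corresponding similarity transformation.

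More recently Paletta and Prosen established the integrability of a four-parameter deformation of the Rule54 gate \cite{prosen,PP1,PP2}. The transfer matrix of \cite{PP2} contains the inverse Floquet operator. At the Rule54 point its first charge, added to its translate, is $H(1)$ up to a constant. For open chains with boundary flips that paper also gives a similarity transformation to a six-vertex circuit. These works construct particular commuting families, and they do not determine the full set of local charges.

Here we determine this set. We show that it is the direct sum of two copies of the Lie algebra of translation invariant, number conserving local operators on a spin-1/2 chain. The family $H(\Delta)$ is the image of the XXZ chain, and any other chain with the same symmetries can take its place. We also count the charges of each range and answer the question about odd volumes.

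Our tool is a state dependent change of coordinates. This idea is familiar from hard rod deformations \cite{hardrod} and from $T\bar T$-deformations, whose hydrodynamics was related to that of Rule54 in \cite{MPY}. Its use for the present problem was proposed in the Discussion of \cite{GP}. What we add is an exact lattice formula, and the proof that it matches local charges with local operators in both directions.

Section \ref{sec:setting} contains the definitions and the classification theorem. In Section \ref{sec:model} we uncouple the automaton, and in Section \ref{sec:charges} we prove the classification. Integrable examples are given in Section \ref{sec:examples}, and finite volumes are treated in Section \ref{sec:finite}. Section \ref{sec:discussion} discusses what remains open. Appendix \ref{app} contains a technical step of the proof and the counting.

\section{Local charges and Hamiltonian deformations}
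\label{sec:setting}

We consider a spin-1/2 chain with basis states labelled by configurations $s=(s_j)$, $s_j\in\{0,1\}$. We write $\sigma^+=\ket0\bra1$, $\sigma^-=\ket1\bra0$ and $n=\ket1\bra1$. The Rule54 gate at site $j$ flips $s_j$ unless $s_{j-1}=s_{j+1}=0$. The Floquet operator is $\VV=\VV_2\VV_1$, where $\VV_1$ applies the gates at the even sites and $\VV_2$ those at the odd sites. The translation by one site to the right is $\UU$.

Until Section \ref{sec:finite} the chain is infinite. A configuration is \emph{finite} if it has finitely many ones, and $\FF$ is the span of the finite configurations. The number of ones in a word or a finite configuration $u$ is its weight $|u|$.

An \emph{extensive operator of range at most $r$} is a sum
\begin{equation}
Q=\sum_{j\in\Z}q(j),
\end{equation}
where $q(j)$ acts on the sites $j,\dots,j+r-1$. We remove additive constants by requiring each $q(j)$ to have zero mean value in the empty configuration. The matrix elements of $Q$ between finite configurations are then finite sums, and we identify operators with equal matrix elements. We call $Q$ a \emph{charge} if it commutes with $\VV$. No translation invariance is assumed.

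The matrix elements determine the expansion of $Q$ into products of $\sigma^\pm$ and $n$. Hence an identity between two-site invariant extensive operators holds on $\FF$ if and only if it holds on all sufficiently long even rings. In particular, our definition includes all local charges in the sense of \cite{GP}.

A Hermitian charge $H$ defines the \emph{Hamiltonian deformation} $e^{-i\lambda H}\VV$ \cite{FGV,GP}. A family of integrable deformations is a family of such Hamiltonians, each belonging to an infinite commuting set of independent charges, such that different members do not commute.

The simplest case to keep in mind is the SWAP circuit. It consists of two chains that are shifted in opposite directions, so any translation invariant operator on either chain is conserved. We will see that the same holds for Rule54, with one restriction: the operator has to conserve the particle number.

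Let $T$ be the right translation on an auxiliary spin-1/2 chain, with sites labelled by $x$ or $y$. Let $\g$ be the span of the operators
\begin{equation}
\label{Evu}
E_{vu}=\sum_{x\in\Z}\big(\ket v\bra u\big)_{x,\dots,x+m-1},
\qquad u,v\in\{0,1\}^m,\quad |u|=|v|\ge1,\quad m\ge2 .
\end{equation}
This is the Lie algebra of all translation invariant, number conserving extensive operators.

\begin{theorem}
\label{thm:main}
There is a bijection of basis states $\Sm:\FF\otimes\FF\to\FF$ with $\Sm^{-1}\VV\Sm=T^{-1}\otimes T$, such that
\begin{equation}
\label{Phi}
\Phi(h_A,h_B)=\Sm\,(h_A\otimes1+1\otimes h_B)\,\Sm^{-1}
\end{equation}
is a Lie algebra isomorphism from $\g\oplus\g$ onto the space of all charges of the Rule54 model. If $h_A$ and $h_B$ have range at most $m\ge2$, then $\Phi(h_A,h_B)$ has range at most $4m-2$. It always commutes with $\UU^2$, and it commutes with $\UU$ if and only if $h_A=h_B$.
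\end{theorem}

To count the charges, let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers, and put
\begin{equation}
\omega_R=\sum_{0\le k\le R/2}\binom{R-k}{k}^2,\qquad \omega_{-1}=0 .
\end{equation}

\begin{theorem}
\label{thm:count}
Let $r\ge4$ and $R=\lfloor r/2\rfloor$. The space of charges of range at most $r$ has dimension
\begin{equation}
\label{count}
\mathcal N_r=2\,(\omega_R+\omega_{R-1}-\omega_{R-2}-\omega_{R-3}).
\end{equation}
The diagonal charges form a subspace of dimension $2F_{R+1}$. Moreover $\mathcal N_r^{1/r}\to(1+\sqrt5)/2$.
\end{theorem}

For $r=4,6,8,10,12$ this gives $4,10,26,60,146$ charges, of which $4,6,10,16,26$ are diagonal. The identity is not counted.

\section{The Rule54 model}
\label{sec:model}

\subsection{Height functions}

A \emph{height function} is a map $A:\Z\to\Z$ with steps $a_x=A_{x+1}-A_x\in\{0,1\}$. We put $(TA)_x=A_{x-1}$. For two height functions $A,B$ with steps $a,b$ let
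\begin{equation}
\tau(x,y)=(x+2A_x)-(y+2B_y).
\end{equation}
We define a configuration $s=s(A,B)$ by
\begin{equation}
\label{sdef}
s_j=0\quad\Longleftrightarrow\quad \tau(x,y)\in\{0,1\}\ \text{ for some $x,y$ with }x+y=j .
\end{equation}
Replacing $(A,B)$ by $(TB,A)$ and $(x,y)$ by $(y+1,x)$ turns $\tau$ into $1-\tau$. Therefore
\begin{equation}
\label{shift}
\UU\, s(A,B)=s(TB,A).
\end{equation}

Formula \eqref{sdef} has a geometric meaning. Let $M\subset\Z$ consist of the \emph{points}
\begin{equation}
\alpha_x=2x+4A_x,\qquad \beta_y=2y+1+4B_y ,
\end{equation}
and call the other integers \emph{holes}. Consecutive even points are at distance $2$ or $6$, and so are consecutive odd points. Equivalently:
\begin{equation}
\label{holes}
\text{for every hole $z$, exactly one of $z-2$ and $z+2$ is a hole.}
\end{equation}
Each particle of $a$ is a pair of even holes, and each particle of $b$ is a pair of odd holes.

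The interval between two consecutive points is a \emph{gap}. We give it the label $j=x+y+1$, where $\alpha_x$ and $\beta_y$ are the last even and odd points before its midpoint. We write the gap as $(\mu_j,\mu_{j+1})$ and its length as $g_j$. If $g_j$ is odd, its endpoints are $\alpha_x$ and $\beta_y$ with $x+y=j$. Since $\beta_y-\alpha_x=1-2\tau(x,y)$, formula \eqref{sdef} says that $s_j=0$ exactly when $g_j=1$. Thus the sites of the Rule54 chain are the gaps of $M$.

\begin{lemma}
\label{lem:param}
For $s=s(A,B)$ we have
\begin{equation}
\label{gaps}
g_j=\begin{cases}
1,& s_j=0,\\
2,& s_{j-1}s_js_{j+1}\in\{011,110\},\\
3,& s_{j-1}s_js_{j+1}=111,\\
5,& s_{j-1}s_js_{j+1}=010,
\end{cases}
\end{equation}
and
\begin{equation}
\label{parity}
\mu_j\equiv j+s_{j-1}\cdot s_j \pmod 2 .
\end{equation}
Every $s\in\{0,1\}^\Z$ is of the form $s(A,B)$. Two pairs give the same configuration if and only if they are related by a gauge transformation
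\begin{equation}
\label{gauge}
(A_x,B_y)\mapsto(A_{x+k}+l,\ B_{y-k}+l-k),\qquad k,l\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Consider a gap $(p,p')$ with label $j$ and $g_j\ge2$. The integer $p-1$ is a hole exactly when $s_{j-1}=1$, and $p'+1$ is a hole exactly when $s_{j+1}=1$. Apply \eqref{holes} to the holes inside the gap. For $g_j=2$ it holds if and only if exactly one of $p-1,p'+1$ is a hole. For $g_j=3$ it holds if and only if both are holes, and for $g_j=5$ if and only if neither is. It fails at $p+2$ for $g_j=4$, and at $p+3$ for $g_j\ge6$. Hence \eqref{holes} is equivalent to \eqref{gaps}.

By \eqref{gaps} we have $g_j\equiv1+s_j(s_{j-1}+s_{j+1})$ modulo $2$. It is therefore enough to check \eqref{parity} for one $j$, and we choose one with odd $g_j$. The endpoints of this gap satisfy $\beta_y-\alpha_x\equiv2j+1$ modulo $4$. If $g_j\in\{1,5\}$, the left endpoint is thus even exactly for even $j$. If $g_j=3$, it is even exactly for odd $j$. Both cases agree with \eqref{parity}.

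Given any $s$, take a set of points with the gaps \eqref{gaps}. It satisfies \eqref{holes}, so its even and odd points can be enumerated with $\alpha_x\equiv2x$ and $\beta_y\equiv2y+1$ modulo $4$. This gives height functions for a translate of $s$, and by \eqref{shift} for $s$ itself.

If two pairs give the same $s$, then $\mu_j'=\mu_j+c$ by \eqref{gaps}, and $c$ is even by \eqref{parity}. Since the labels of the gaps agree, $\alpha'_x=\alpha_{x+k}+c$ and $\beta'_y=\beta_{y-k}+c$ for some $k$. This is \eqref{gauge} with $4l=2k+c$. Conversely, \eqref{gauge} replaces $\tau(x,y)$ by $\tau(x+k,y-k)$, which does not affect \eqref{sdef}.
\end{proof}

The particles can now be read off from $s$. If $s_{j-1}=s_j=1$, then $\mu_j\pm1$ is a pair of holes with the parity of $j$. A gap of length $5$ contains one pair of each parity, and there are no other holes. We obtain the following \emph{counting rule}: a pattern $11$ on the sites $(2i-1,2i)$ is a particle of $a$, a pattern $11$ on $(2i,2i+1)$ is a particle of $b$, and a pattern $010$ is one particle of each. These are the usual left and right movers \cite{review,FGV}.

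\subsection{Time evolution}

\begin{lemma}
\label{lem:dyn}
For all height functions, $\VV\,s(A,B)=s(A,B+1)$.
\end{lemma}

\begin{proof}
For $t\equiv j$ modulo $2$, put $s(j,t)=0$ if $(j,t)=(x+y,\tau(x,y))$ for some $x,y$, and $s(j,t)=1$ otherwise. We claim that this space-time pattern obeys the Rule54 update.

The function $\tau$ is strictly increasing in $x$ and strictly decreasing in $y$. Two consecutive zeros at site $j$ therefore come from $(x,y)$ and $(x+1,y-1)$. They occur at the times $t=\tau(x,y)$ and $t+2+2a_x+2b_{y-1}$. Between these times site $j+1$ has exactly one zero, which comes from $(x+1,y)$ and occurs at $t+1+2a_x$. Site $j-1$ also has exactly one, which comes from $(x,y-1)$ and occurs at $t+1+2b_{y-1}$. There are four cases:
\begin{center}
\begin{tabular}{c|l|l}
$(a_x,b_{y-1})$ & site $j$ at $t,t+2,\dots$ & sites $(j-1,j+1)$ at $t+1,t+3,\dots$\\ \hline
$(0,0)$ & $0,0$ & $(0,0)$\\
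$(1,0)$ & $0,1,0$ & $(0,1),(1,0)$\\
$(0,1)$ & $0,1,0$ & $(1,0),(0,1)$\\
$(1,1)$ & $0,1,1,0$ & $(1,1),(0,0),(1,1)$
\end{tabular}
\end{center}
In each case the spin flips exactly when a neighbour is occupied, which proves the claim.

The configuration $s(A,B)$ consists of the times $0$ and $1$. Its image under $\VV$ consists of the times $2$ and $3$, and this is $s(A,B+1)$.
\end{proof}

The configuration $s(A,B)$ is finite exactly when there are finitely many holes, that is, when $a$ and $b$ are finite. In this case a unique transformation \eqref{gauge} makes both $A$ and $B$ vanish at $-\infty$. Hence
\begin{equation}
\label{Sdef}
\Sm(a,b)=s(A,B),\qquad A_x=\sum_{x'<x}a_{x'},\quad B_y=\sum_{y'<y}b_{y'}
\end{equation}
is a bijection from pairs of finite configurations to finite configurations. Lemma \ref{lem:dyn}, the gauge transformation with $(k,l)=(1,0)$, and \eqref{shift} give
\begin{equation}
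\label{swap}
\VV\,\Sm(a,b)=\Sm(T^{-1}a,Tb),\qquad \UU\,\Sm(a,b)=\Sm(Tb,a).
\end{equation}

We also need the states with separated left and right movers. Let the particles of $a$ be at $x_0<x_1<\dots$, and let $b=0$. All odd integers are then points, and the two holes of particle $i$ lie in the gaps
\begin{equation}
\label{dimers}
2(x_i+i)+1\quad\text{and}\quad 2(x_i+i)+2 .
\end{equation}
These are the occupied sites of $\Sm(a,0)$, and $\Sm(0,b)=\UU\,\Sm(b,0)$.

If $a$ lies far to the left of $b$, then $B=0$ near the even holes and $A=|a|$ near the odd holes. The constant $|a|$ is removed by \eqref{gauge} with $k=l=-|a|$. In the opposite order we use $(k,l)=(|b|,0)$. It follows that
\begin{equation}
\label{asymp}
\VV^t\,\Sm(a,b)=\begin{cases}
\Sm(T^{-t}a,0)\cup\Sm(0,T^{t-|a|}b),& t\gg0,\\
\Sm(T^{-t-|b|}a,0)\cup\Sm(0,T^{t}b),& t\ll0,
\end{cases}
\end{equation}
where $\cup$ is the union of the occupied sites. The distance between the two clusters tends to infinity with $|t|$.

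\section{The local charges}
\label{sec:charges}

By \eqref{swap} the operators \eqref{Phi} commute with $\VV$. The map $\Sm$ is non-local, so two things remain to be shown: that these operators have finite range, and that there are no other charges.

\subsection{Locality}

We first state which part of $M$ can be seen in a window of spins.

\begin{lemma}
\label{lem:window}
Fix $e,e'\in\{1,2\}$, and let $p=\mu_i\le p'=\mu_{i'}$. The following data determine each other:
\begin{itemize}
\item the word $s_{i-e}\dots s_{i'+e'-1}$ and the parity of $i$;
\item the pattern of points and holes on the interval $[p-e,p'+e']$ and the parity of $p$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{gaps} the spins $s_{i-1},\dots,s_{i'}$ determine the gaps between $p$ and $p'$, and these gaps determine $s_i,\dots,s_{i'-1}$. Moreover $s_{i-1}=0$ means $p-1\in M$, and $s_{i'}=0$ means $p'+1\in M$. Together with \eqref{parity} this settles the case $e=e'=1$.

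Next, $p'+2\in M$ holds exactly when $g_{i'}=2$ or $g_{i'}=g_{i'+1}=1$. This means that $s_{i'-1}s_{i'}s_{i'+1}$ is one of $011$, $110$, $000$, $100$. Each value of the first two spins occurs once in this list. Given these two spins, knowing $s_{i'+1}$ is thus the same as knowing whether $p'+2\in M$. The left end is the mirror image.
\end{proof}

\begin{proposition}
\label{prop:local}
For $u,v$ as in \eqref{Evu}, the operators $\Phi(E_{vu},0)$ and $\Phi(0,E_{vu})$ are extensive, with range at most
\begin{equation}
\label{rho}
\rho(u,v)=2\big(m+|u|-u_1v_1-u_mv_m\big)\le4m-2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{swap} the two operators are translates of each other, so we treat the first. It is a sum of \emph{moves}, each replacing an occurrence $a_x\dots a_{x+m-1}=u$ by $v$. Since $|u|=|v|$, a move changes only the points $\alpha_{x+1},\dots,\alpha_{x+m-1}$. We assign to it a left anchor $p\in M$ and a margin $e$:
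\begin{equation}
\label{anchor}
(p,e)=\begin{cases}
(\alpha_{x+1},2),& u_1=v_1,\\
(\alpha_x+1,1),& u_1\ne v_1\text{ and }\alpha_x+1\in M,\\
(\alpha_x,1),& u_1\ne v_1\text{ and }\alpha_x+1\notin M .
\end{cases}
\end{equation}
The right anchor and margin $(p',e')$ are defined by the mirror image of this rule, using $u_m$, $v_m$ and the points $\alpha_{x+m-1}$, $\alpha_{x+m}-1$, $\alpha_{x+m}$.

The anchors do not move, and all points that move stay strictly between them. The gaps outside $[p,p']$ therefore keep their lengths and their labels, so the corresponding spins are unchanged. The pattern on $[p-e,p'+e']$ shows that $u$ occurs with these anchors, and it determines the pattern after the move.

Call this pattern, together with the parity of $p$, the \emph{type} of the move. There are finitely many types. By Lemma \ref{lem:window} each type corresponds to two spin words $w,w'$ and a parity $\epsilon$. A move of this type is available exactly where $w$ starts at a site of parity $\epsilon$, and it replaces $w$ by $w'$. Hence
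\begin{equation}
\label{density}
\Phi(E_{vu},0)=\sum_{\text{types}}\ \sum_{j\equiv\epsilon\ (\mathrm{mod}\ 2)}\big(\ket{w'}\bra{w}\big)_{j,j+1,\dots}.
\end{equation}
Every pattern contains a hole, so $w$ is never the all-zero word.

It remains to bound the length of $w$. A letter $u_i$ occupies an interval of length $2+4u_i$ between two even points. This interval contains $2+2u_i$ gaps, minus one for each odd hole in it. Thus there are at most $2m+2|u|$ gaps between $\alpha_x$ and $\alpha_{x+m}$. In the first case of \eqref{anchor}, the contribution $2+2u_1$ of the first letter is replaced by the two sites of the margin. In the second case the window starts at $\alpha_x$. In the third case it has one more site, which is compensated by the odd hole $\alpha_x+1$. The same applies at the right end, and this gives $\rho(u,v)$. Finally $\rho\le4m-2$, because either $|u|\le m-1$ or $u=v=1\dots1$.
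\end{proof}

\subsection{Completeness}

Let $Q$ be a charge of range at most $r$, where we may take $r\ge4$. Its matrix elements are invariant under $\VV$, so we can evaluate them in the separated states \eqref{asymp}. Write $s=\Sm(a,b)$ and $s'=\Sm(a',b')$.

First we show that $Q$ conserves both particle numbers. Suppose that $\bra{s'}Q\ket s\ne0$ and $|a|\ne|a'|$. Since $s\ne s'$, adding the same right mover to both configurations, far away, does not change the matrix element. By the counting rule it does not change $|a|$ or $|a'|$ either. We may therefore assume $b\ne0$.

For every $t$ the configurations $\VV^ts$ and $\VV^ts'$ are connected by $Q$, so they differ only within $r$ consecutive sites. Their left moving clusters in \eqref{asymp} differ, because $|a|\ne|a'|$. Their right moving clusters must then agree for large $|t|$. The two limits give
\begin{equation}
b=b',\qquad T^{-|a|}b=T^{-|a'|}b' .
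\end{equation}
So the non-zero finite configuration $b$ is invariant under a non-trivial translation, which is impossible. Hence $|a|=|a'|$, and in the same way $|b|=|b'|$.

Next we define $h_A$ and $h_B$ by restricting $Q$ to one kind of particle:
\begin{equation}
\label{restr}
\bra{a'}h_A\ket a=\bra{\Sm(a',0)}Q\ket{\Sm(a,0)},\qquad
\bra{b'}h_B\ket b=\bra{\Sm(0,b')}Q\ket{\Sm(0,b)} .
\end{equation}
They conserve the particle number, and by \eqref{swap} they commute with $T$.

Let $|a|=|a'|$ and take $t$ large. Each term $q(j)$ meets at most one of the two clusters of $\VV^ts$ and $\VV^ts'$, and it has zero mean value in the empty state. The matrix element is therefore the sum of the contributions of the two clusters. The shifts in \eqref{asymp} are the same for $s$ and $s'$, so
\begin{equation}
\label{split}
\bra{s'}Q\ket s=\bra{\VV^ts'}Q\ket{\VV^ts}=\bra{a'}h_A\ket a\,\delta_{b,b'}+\delta_{a,a'}\bra{b'}h_B\ket b .
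\end{equation}
For $|a|\ne|a'|$ both sides vanish. Thus $Q=\Sm(h_A\otimes1+1\otimes h_B)\Sm^{-1}$. The locality of the two restrictions is proved in Appendix \ref{app}, in the following sharp form.

\begin{proposition}
\label{prop:restr}
The operators \eqref{restr} are linear combinations of the $E_{vu}$ with $\rho(u,v)\le r$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{swap} and Proposition \ref{prop:local}, $\Phi$ maps $\g\oplus\g$ to charges, with the stated range. It is onto by \eqref{split} and Proposition \ref{prop:restr}. It is injective because \eqref{restr} recovers $h_A$ and $h_B$, and it preserves commutators because it is a conjugation. Finally, \eqref{swap} gives $\UU\,\Phi(h_A,h_B)\,\UU^{-1}=\Phi(h_B,h_A)$.
\end{proof}

\section{Integrable deformations}
\label{sec:examples}

The map $\Phi$ also preserves adjoints. Theorem \ref{thm:main} therefore describes both the deformations and their conservation laws.

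\begin{corollary}
\label{cor:def}
The Hamiltonian deformations of the Rule54 model are generated exactly by the operators $H=\Phi(h_A,h_B)$ with Hermitian $h_A,h_B\in\g$. The extensive operators that commute with both $\VV$ and $H$ are exactly the $\Phi(q_A,q_B)$ with $q_A,q_B\in\g$ and $[q_A,h_A]=[q_B,h_B]=0$.
\end{corollary}

In particular, any two infinite commuting families in $\g$ give an integrable deformation.

\subsection{The six-site Hamiltonians}

Let us work out \eqref{density} for $u=10$ and $v=01$. After an even translation of $M$, the move replaces the even points $0,6,8$ by $0,2,8$. Condition \eqref{holes} allows nine sets of odd points between $0$ and $8$. Reading off the gaps gives the following replacements, where $*$ marks a site outside the window.
\begin{center}
\begin{tabular}{c|c||c|c}
odd points & $w\to w'$ & odd points & $w\to w'$\\ \hline
$1,3,5,7$ & $011000\to000110$ & $3,5,7$ & $111000\to110110$\\
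$1,7$ & ${*}0100{*}\to{*}0010{*}$ & $5$ & ${*}01011\to{*}01111$\\
$1,3$ & ${*}01110\to{*}00010$ & $3$ & $11110{*}\to11010{*}$\\
$5,7$ & $01000{*}\to01110{*}$ & $3,5$ & $111011\to110111$\\
$1,3,5$ & $011011\to000111$ & &
\end{tabular}
\end{center}
These are precisely the nine terms of the density $q^{+6}$ in \cite[Eq.~(5.13)]{GP}, which gives the charge of \cite{FGV}. With $q^6=q^{+6}+(q^{+6})^\dagger$, the family of \cite{GP} is
\begin{equation}
H(\Delta)=\sum_j\big[q^6(j)-\Delta\,q^6(j)^2\big].
\end{equation}
The eighteen patterns in the table are mutually exclusive, so $q^6(j)^2$ is the projector onto them. Its sum over $j$ counts the occurrences of $10$ and $01$ in $a$ and $b$. Therefore
\begin{equation}
\label{xxz}
H(\Delta)=\Phi(h_\Delta,h_\Delta),\qquad
h_\Delta=\sum_x\big[\sigma^+_x\sigma^-_{x+1}+\sigma^-_x\sigma^+_{x+1}-\Delta(n_x-n_{x+1})^2\big].
\end{equation}
Here $h_\Delta$ is the XXZ Hamiltonian. It belongs to an infinite commuting family in $\g$, formed by the logarithmic derivatives of the six-vertex transfer matrix \cite{KBI}. This proves the integrability of $H(\Delta)$ without the computer generated $R$-matrix of \cite{GP}. It also shows that the two anisotropies can be chosen independently.

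By Theorem \ref{thm:count} there are ten charges of range at most six. By \eqref{rho} they are the images of
\begin{equation}
\sum_xn_x,\quad \sum_xn_xn_{x+1},\quad \sum_xn_x(1-n_{x+1})n_{x+2},\quad
\sum_x\sigma^+_x\sigma^-_{x+1},\quad \sum_x\sigma^-_x\sigma^+_{x+1}
\end{equation}
on either chain. No off-diagonal charge has range below six.

\subsection{Families with many parameters}

Further examples need no new computation. The Bariev model and the hard rod deformed XXZ chain are integrable three-site members of $\g$ \cite{medium,hardrod}, so they give deformations of range at most ten. We now show that the number of parameters is unbounded.

\begin{corollary}
For every odd $K$ the Rule54 model has a family of translation invariant integrable deformations with $(K+1)/2$ real parameters and range at most $4K+2$.
\end{corollary}

\begin{proof}
We use a $K$-leg version of the anyon-like ladder of \cite{anyon} and \cite[Sec.~4]{GP}. Place an XXZ chain with anisotropy $\Delta$ on each residue class modulo $K$. The XXZ charges, summed over the classes, form an infinite commuting family in $\g$. Conjugate this family by
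\begin{equation}
\exp\Big(i\sum_{x<y}\theta_{y-x}n_xn_y\Big),\qquad \theta_{l+K}=\theta_l=-\theta_{-l}\in\mathbb R .
\end{equation}
Consider a term that changes the occupation numbers by $\delta n_x$ inside some interval. A particle at a site $y$ outside this interval contributes the phase $\pm\sum_x\theta_{y-x}\delta n_x$. This vanishes, because the term conserves the particle number of each class. The conjugated family thus lies in $\g$. Up to a multiple of the particle number, its Hamiltonian is
\begin{equation}
h=\sum_x\Big[\Big(e^{-2i\sum_{l=1}^{K-1}\theta_ln_{x+l}}\,\sigma^+_x\sigma^-_{x+K}+\text{h.c.}\Big)+2\Delta\,n_xn_{x+K}\Big].
\end{equation}
It has range $K+1$, and its parameters are $\Delta$ and $\theta_1,\dots,\theta_{(K-1)/2}\in[0,\pi)$.

Let $h'$ have different parameters, and consider $X=h-h'$ on the two-particle states $\ket{x,y}$, $x<y$. This operator is non-zero, and it connects only states with $y-x\le K$. Choose a basis state $\psi$ and a non-zero element $\bra{x,y}X\ket\psi$ with $y-x$ maximal. For this $\psi$ and this distance, take $y$ maximal. Then
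\begin{equation}
\bra{x,y+K}[h,X]\ket\psi=\bra{x,y}X\ket\psi\ne0 ,
\end{equation}
since all other terms vanish by maximality. Hence $[h,h']\ne0$, and by Theorem \ref{thm:main} the operators $\Phi(h,h)$ have the required properties.
\end{proof}

\section{Finite volumes}
\label{sec:finite}

We regard a configuration on a ring of $L$ sites as an $L$-periodic configuration on $\Z$. The charges on the ring are given by the densities \eqref{density}, where $L$ is at least their range. A term on the ring then acts in the disjoint windows starting at $j+L\Z$. It performs one move together with all its periodic images. Below, all operators in $\g$ have range at most $m\ge2$.

\subsection{Even volumes}

We describe twisted boundary conditions in terms of heights. Consider the height functions with $A_{x+\ell}=A_x+N$, and let $\HH_\kappa(\ell,N)$ be the space of wave functions on them with $\phi(A+1)=\kappa\phi(A)$. For $\ell\ge m$, the operator $E_{vu}$ acts by replacing an occurrence of $u$ and its periodic images, keeping the heights at the ends of the word. The translation acts by $(T\phi)(A)=\phi(T^{-1}A)$, so that $T^\ell=\kappa^N$.

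Fixing $A_0=0$ identifies $\HH_\kappa(\ell,N)$ with the usual $N$-particle sector of a ring of $\ell$ sites. A particle that crosses the boundary to the right receives the factor $\kappa$.

\begin{theorem}
\label{thm:even}
Let $L\ge4m$ be even. In the sector with $N_A$ left and $N_B$ right movers put
\begin{equation}
\label{LAB}
L_A=\frac L2-N_A+N_B,\qquad L_B=\frac L2+N_A-N_B .
\end{equation}
The eigenspace of $\VV$ with eigenvalue $\kappa$ in this sector is isomorphic to
\begin{equation}
\label{eigenspace}
\big\{\psi\in\HH_\kappa(L_A,N_A)\otimes\HH_{1/\kappa}(L_B,N_B)\ :\ (T^{-1}\otimes T)\psi=\kappa\psi\big\}.
\end{equation}
The isomorphism does not depend on $h_A,h_B$, and it turns $\Phi(h_A,h_B)$ into $h_A\otimes1+1\otimes h_B$.
\end{theorem}

\begin{proof}
By \eqref{shift} and Lemma \ref{lem:param}, $s(A,B)$ has period $L$ if and only if
\begin{equation}
A_{x+L/2}=A_{x+k}+l,\qquad B_{y+L/2}=B_{y-k}+l-k
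\end{equation}
for some $k,l$. With $N_A=l$ and $N_B=l-k$ this reads
\begin{equation}
\label{periods}
A_{x+L_A}=A_x+N_A,\qquad B_{y+L_B}=B_y+N_B .
\end{equation}
We have $L_A+L_B=L$ and $L_A+2N_A=L_B+2N_B$. Since the steps are $0$ or $1$, it follows that $L_A$ and $L_B$ are positive and that their ratio is at most $3$. So both are at least $L/4\ge m$. One period of $s$ corresponds to $L_A$ letters of $a$ and $L_B$ letters of $b$. Hence $N_A,N_B$ are the particle numbers on the ring, and the moves on the ring are the periodic moves described above.

A wave function in this sector is thus a gauge invariant function $\psi(A,B)$ on the pairs \eqref{periods}. By Lemma \ref{lem:dyn} the eigenvalue equation is $\psi(A,B-1)=\kappa\psi(A,B)$. Given this equation, invariance under $(k,l)=(0,1)$ is equivalent to $\psi(A+1,B)=\kappa\psi(A,B)$. These two conditions define the tensor product in \eqref{eigenspace}. Invariance under the other generator $(k,l)=(1,0)$ reads $\psi(T^{-1}A,TB-1)=\psi(A,B)$, which is the remaining condition.
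\end{proof}

The theorem reduces the spectrum of every deformed circuit, including multiplicities, to that of two twisted chains. It does not rely on integrability.

As a check, take two XXZ chains and Bethe states with total momenta $P_A,P_B$, on which $T=e^{-iP_{A,B}}$. Then $\kappa=e^{i(P_A-P_B)}$, and the twisted Bethe equations are
\begin{equation}
e^{ip^A_jL_A}\prod_{k\ne j}S^{XXZ}(p^A_j,p^A_k)=\kappa^{-1},\qquad
e^{ip^B_jL_B}\prod_{k\ne j}S^{XXZ}(p^B_j,p^B_k)=\kappa ,
\end{equation}
where $S^{XXZ}$ is the XXZ scattering phase. After inserting \eqref{LAB} these are the equations of \cite{GP}.

The twisted six-vertex transfer matrices commute with $t(0)=T$, so they preserve the spaces \eqref{eigenspace}. For any two anisotropies they define commuting families $t_A(z)$, $t_B(z)$ on the Rule54 ring, with $\VV=t_A(0)^{-1}t_B(0)$.

\subsection{Odd volumes}

For odd $L$ the circuit is not defined, but the translation invariant operators $\Phi(h,h)$ are. Let $a\in\{0,1\}^L$ have weight $N$. Extend it periodically, let $A$ be a height function with these steps, and put
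\begin{equation}
\label{Sodd}
\Sm_L\ket a=\ket{s(A,T^cA)},\qquad c=\frac{L-1}2+N .
\end{equation}
By \eqref{gauge} the additive constant in $A$ does not matter.

\begin{theorem}
\label{thm:odd}
For odd $L$ the map $\Sm_L$ is a permutation of the $2^L$ basis states. If $L\ge4m-2$, then
\begin{equation}
\Sm_L^{-1}\,\Phi(h,h)\,\Sm_L=h ,
\end{equation}
with periodic boundary conditions on both sides. In particular, for all odd $L\ge7$ and all $\Delta$, the same permutation maps $H(\Delta)$ to the XXZ Hamiltonian $h_\Delta$.
\end{theorem}

\begin{proof}
Write $L=2\nu+1$. By \eqref{shift} we have $\UU^Ls(A,B)=s(T^{\nu+1}B,T^\nu A)$. Thus $s(A,B)$ has period $L$ if and only if
\begin{equation}
\label{oddper}
B_{x-\nu-1}=A_{x+k}+l,\qquad A_{y-\nu}=B_{y-k}+l-k
\end{equation}
for some $k,l$. The pair in \eqref{Sodd} satisfies this with $k=l=-N$, so $\Sm_L$ is well defined.

Conversely, \eqref{oddper} implies
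\begin{equation}
B_y=A_{y+k-\nu}+k-l,\qquad A_{x+L}=A_x+N,\qquad N=k-2l .
\end{equation}
The gauge transformation with parameters $(k-l,0)$ brings this pair to the form $B_y=A_{y-\nu-N}$. Hence $\Sm_L$ is onto, and therefore it is a permutation.

For $B=T^cA$ we have $\beta_{x+c}=\alpha_x+L+2N$ and $\alpha_{x+L}=\beta_{x+c}+L+2N$. The shift by $L$ sites is thus the translation of $M$ by $L+2N$. It takes the letter $a_x$ to $b_{x+c}$, and $b_{x+c}$ to $a_{x+L}$.

The operator $\Phi(E_{vu},E_{vu})$ is the sum \eqref{density} without the parity restriction. The periodic images of one of its terms alternate between moves in $a$ and moves in $b$. So the terms that act on a given state correspond one-to-one to the occurrences of $u$ in $a$, at positions $x$ modulo $L$. Such a term replaces $u$ by $v$ at the positions $x+L\Z$ in $a$ and at $x+c+L\Z$ in $b$. This preserves the relation $B=T^cA$, and on $a$ it is the corresponding term of the periodic operator $E_{vu}$. The last statement follows from \eqref{xxz}.
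\end{proof}

\section{Discussion}
\label{sec:discussion}

We have shown that the local charges of the Rule54 model are the pairs of translation invariant, number conserving operators on two spin-1/2 chains. The role of number conservation can be seen in \eqref{asymp}. A cluster of solitons displaces the opposite movers by an amount that depends only on its particle number. A local rearrangement that keeps this number is invisible to them, whereas a change of the number shifts all the solitons that cross it.

The classification of the charges is complete, but it does not yield a list of the integrable deformations. Corollary \ref{cor:def} reduces that problem to the classification of number conserving integrable spin-1/2 chains of arbitrary range, which we have not attempted. We have also not treated quasi-local charges, for which the separation of the two clusters would have to be controlled by estimates.

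It would be interesting to know whether the height functions are useful for the deformed gates of \cite{prosen,PP1,PP2}. These gates create and annihilate solitons in pairs, so the two chains are no longer independent. Another question is whether a formula like \eqref{sdef} exists for automata with more than two soliton velocities.

\appendix

\section{The sector with one kind of particle}
\label{app}

Group the sites into cells, with cell $i$ consisting of the sites $2i+1$ and $2i+2$. Write $d_i=1$ if both are occupied and $d_i=0$ if both are empty. By \eqref{dimers} the states $\Sm(a,0)$ are exactly the finite \emph{hard-core} sequences $d$, meaning those without adjacent ones. The sequence $d$ arises from $a$ by the substitution
\begin{equation}
\label{subst}
0\mapsto0,\qquad 1\mapsto10 .
\end{equation}

We use two kinds of \emph{monomials} acting on hard-core sequences.
\begin{itemize}
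\item A diagonal monomial is a product $\prod_{i\in I}d_i$, where $I$ is a non-empty finite set without adjacent elements.
\item An off-diagonal monomial replaces a word $\delta$ by $\delta'$ on a given interval, provided that the two bordering cells are empty. Here $\delta,\delta'$ are hard-core words of equal weight that differ in their first letter and in their last letter. The replacement is multiplied by $\prod_{i\in I}d_i$, where $I$ is a finite, possibly empty set of further cells without adjacent elements.
\end{itemize}
The \emph{width} of a monomial is the length of the smallest interval containing all these cells, including the bordering ones.

The coefficients in a sum of monomials are determined by its matrix elements. Indeed, the initial and final sequences determine the interval and the words $\delta,\delta'$. The coefficients then follow by induction on $|I|$, using the sequence whose remaining ones are exactly at $I$.

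\subsection{Locality of the restriction}

\begin{proof}[Proof of Proposition \ref{prop:restr}]
We treat $h_A$; for $h_B$ the cells are shifted by one site. Let $R=\lfloor r/2\rfloor$. We first show that $h_A$ is a sum of monomials of width at most $R+1$. A window of $r$ sites meets at most $R+1$ cells, which proves this for the diagonal part.

Now consider two different hard-core sequences of equal weight. Number the cells so that the first and last differences are at $1$ and $\ell$. Then $\ell\ge2$, and the cells $0$ and $\ell+1$ are empty. Let $\delta,\delta'$ be the two words on the cells $1,\dots,\ell$. For arbitrary finite spin configurations $X$ and $Y$ to the left and right of these cells, define
\begin{equation}
f(X,Y)=\bra{X\delta'Y}Q\ket{X\delta Y}.
\end{equation}
Only windows containing all of the cells $1,\dots,\ell$ contribute to $f$.

Take the spin configurations $X^*=\dots0001$ and $Y^*=11000\dots$, and apply the counting rule. Next to an occupied first cell $X^*$ adds one right mover, and next to an empty one it adds a particle of each kind. Next to an empty last cell $Y^*$ adds one left mover, and next to an occupied one it adds a particle of each kind. So $X^*$ makes the numbers of left movers in the two states different, and $Y^*$ does the same for the right movers. Neither affects the other difference. Since $Q$ conserves both numbers,
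\begin{equation}
f(X^*,Y)=f(X,Y^*)=f(X^*,Y^*)=0
\end{equation}
whenever $X$ ends and $Y$ begins with an empty cell. For such $X,Y$ we may write
\begin{equation}
f(X,Y)=f(X,Y)-f(X^*,Y)-f(X,Y^*)+f(X^*,Y^*).
\end{equation}
On the right hand side the contribution of a window cancels unless it meets both of the cells $0$ and $\ell+1$. Each remaining contribution depends only on an interval of at most $R+1$ cells that contains $0,\dots,\ell+1$. Expanding it as a polynomial in the $d_i$ gives monomials of width at most $R+1$.

As $h_A$ commutes with $T$, it is a finite linear combination of translation sums of these monomials. By specifying all cells of an interval of length $R+1$, we write each monomial as a sum of replacements $D\to D'$. Here $D=D_0\dots D_R$ and $D'$ are hard-core words with
\begin{equation}
\label{pairs}
|D|=|D'|\ge1,\qquad D_0=D_0',\qquad D_R=D'_R .
\end{equation}

Extend both words by a $0$ at each end where they have a $1$; this cell is empty by the hard-core condition. The extended words consist of a $0$ followed by the images under \eqref{subst} of two words $u,v$ of equal weight and equal length $m$. Every zero of $d$ ends a block of \eqref{subst}, so the translation sum of $D\to D'$ acts on $a$ as $E_{vu}$. Comparing lengths gives
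\begin{equation}
R=m+|u|-D_0-D_R .
\end{equation}
If $D_0=1$ then $u_1=v_1=1$, and if $D_R=1$ then $u_m=v_m=1$. For $m\ge2$ we conclude that $\rho(u,v)\le2R\le r$. For $m=1$ the operator is $\sum_xn_x=E_{10,10}+E_{11,11}$, and both terms have $\rho=4$.
\end{proof}

\subsection{The number of charges}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The previous proof and Proposition \ref{prop:local} show that $\Phi(h_A,h_B)$ has range at most $r$ if and only if $h_A$ and $h_B$ are combinations of translation sums of monomials of width at most $R+1$. These sums are linearly independent, so we count the monomials up to translation.

Fix an interval of $\ell\ge2$ cells. To a monomial contained in it we assign a pair of words, by writing $\delta$ and $\delta'$ in their places, ones on $I$, and zeros elsewhere. This is a bijection onto the pairs of hard-core words of length $\ell$ with equal non-zero weights, equal first letters and equal last letters, as in \eqref{pairs}.

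There are $\binom{\ell-1-k}{k}$ hard-core words of length $\ell$ and weight $k$ that begin and end with $0$. The other cases reduce to this one by deleting the ones at the ends. The interval therefore contains $W_\ell-1$ monomials, where
\begin{equation}
W_\ell=\omega_{\ell-1}+2\omega_{\ell-2}+\omega_{\ell-3}.
\end{equation}
Of these, $F_{\ell+2}-1$ are diagonal.

A monomial of width at most $R+1$ has exactly one translate that lies in the cells $0,\dots,R$ but not in $1,\dots,R$. Each chain thus contributes $W_{R+1}-W_R$ charges, of which $F_{R+3}-F_{R+2}=F_{R+1}$ are diagonal. This gives \eqref{count}.

Pascal's rule implies $\omega_R\ge\omega_{R-1}+\omega_{R-2}$, and hence $2\omega_{R-1}\le\mathcal N_r\le4\omega_R$. From $\sum_k\binom{R-k}{k}=F_{R+1}$ we get $F_{R+1}^2/(R+1)\le\omega_R\le F_{R+1}^2$. The growth rate follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{rule54}
A.~Bobenko, M.~Bordemann, C.~Gunn and U.~Pinkall, \emph{On two integrable cellular automata}, Commun. Math. Phys. \textbf{158} (1993) 127.

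\bibitem{review}
B.~Bu\v ca, K.~Klobas and T.~Prosen, \emph{Rule 54: Exactly solvable model of nonequilibrium statistical mechanics}, J. Stat. Mech. (2021) 074001, arXiv:2103.16543.

\bibitem{sarang}
S.~Gopalakrishnan, \emph{Operator growth and eigenstate entanglement in an interacting integrable Floquet system}, Phys. Rev. B \textbf{98} (2018) 060302.

\bibitem{FGV}
A.~J.~Friedman, S.~Gopalakrishnan and R.~Vasseur, \emph{Integrable many-body quantum Floquet-Thouless pumps}, Phys. Rev. Lett. \textbf{123} (2019) 170603.

\bibitem{GP}
T.~Gombor and B.~Pozsgay, \emph{Integrable deformations of superintegrable quantum circuits}, SciPost Phys. \textbf{16} (2024) 114, arXiv:2205.02038.

\bibitem{prosen}
T.~Prosen, \emph{Reversible cellular automata as integrable interactions round-a-face: deterministic, stochastic, and quantized}, arXiv:2106.01292.

\bibitem{PP1}
C.~Paletta and T.~Prosen, \emph{On the integrability structure of the deformed rule-54 reversible cellular automaton}, J. Phys. A \textbf{59} (2026) 345201.

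\bibitem{PP2}
C.~Paletta and T.~Prosen, \emph{Quantum integrability of the family of interaction round-a-face circuits}, arXiv:2612.46488.

\bibitem{hardrod}
B.~Pozsgay, T.~Gombor and A.~Hutsalyuk, \emph{Integrable hard-rod deformation of the Heisenberg spin chains}, Phys. Rev. E \textbf{104} (2021) 064124.

\bibitem{MPY}
M.~Medenjak, G.~Policastro and T.~Yoshimura, \emph{Thermal transport in $T\bar T$-deformed conformal field theories: from integrability to holography}, Phys. Rev. D \textbf{103} (2021) 066012, arXiv:2010.15813.

\bibitem{KBI}
V.~E.~Korepin, N.~M.~Bogoliubov and A.~G.~Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press, 1993.

\bibitem{medium}
T.~Gombor and B.~Pozsgay, \emph{Integrable spin chains and cellular automata with medium-range interaction}, Phys. Rev. E \textbf{104} (2021) 054123, arXiv:2108.02053.

\bibitem{anyon}
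B.~Pozsgay, A.~Hutsalyuk, L.~Pristy\'ak and G.~Tak\'acs, \emph{Sublattice entanglement in an exactly solvable anyonlike spin ladder}, Phys. Rev. E \textbf{106} (2022) 044120.

\end{thebibliography}

\end{document}
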